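# Wada basins of escape in perturbed harmonic oscillators with five or more exit channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the oscillator with potential $\frac12r^2-\frac1nr^n\cos n\theta$ and $n\ge5$ exit channels. Its basins of escape were reported by Zotos, on numerical evidence for $n=5,\dots,8$, to have the Wada property. We prove that, at every energy above the escape energy $\frac12-\frac1n$, all $n$ basins share one boundary if and only if the channel shifts of the scattering orbits generate $\mathbb Z_n$. For prime $n$, a single orbit that changes channel is therefore enough. We verify this condition for every odd $n$ at all energies $h\ge\frac12+\frac1n$, and for every even $n$ at all $h\ge\frac12+\frac Cn$, with $C$ an absolute constant. We also show that for large $n$ a region of non-escaping motion survives at arbitrarily high energy. No numerical integration is used.

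**Keywords:** Hamiltonian systems; harmonic oscillators; escapes; Wada basins; Lyapunov orbits

## 1 Introduction

Above its escape energy, an open Hamiltonian system lets particles leave through several channels, and the initial conditions leading to one channel form a basin of escape. The basins have the Wada property if they all have the same boundary [1]. An arbitrarily small error near that boundary then leaves every exit possible. This behaviour has been observed in chaotic scattering (e.g., [2]) and in the Hénon–Heiles system [3].

Perturbed harmonic oscillators provide examples with any number of exits. Zotos [4] explored those with five to eight channels. He gave numerical evidence for the Wada property and found that non-escaping regions shrink as the energy grows. Rossetto, de Andrade and Müller [5] recently tested the Wada property numerically for the homogeneous potentials $r^n\cos n\theta$ with $n\le10$.

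The standard route to a proof is due to Kennedy, Nusse and Yorke [1, 6]. One needs a periodic orbit whose unstable manifold meets every basin and whose stable manifold is dense in the basin boundaries. The review [7] describes the density condition as extremely hard to check, and the tests used in practice work at finite resolution.

Rigorous work has concentrated on three channels. Rod [8] and Churchill, Pecelli and Rod [9] constructed isolated and hyperbolic periodic orbits in the exits of the monkey saddle and the Hénon–Heiles potential, using orbits released from the zero velocity curve. We borrow that idea. Podolský and Veselý [10] applied Rod's picture to homogeneous potentials of higher degree. Homoclinic and heteroclinic orbits slightly above the escape energy are obtained in [11]. We know of no earlier proof of the Wada property for the oscillators of [4].

We give such a proof for every $n\ge5$. It does not require the trapped set to be hyperbolic, so it applies in the presence of stability islands. Section 2 describes the model and Section 3 collects the tools. Section 4 contains the three theorems, and Section 5 discusses them. Two appendices contain the longer proofs.

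## 2 Presentation of the Hamiltonian system

With $z=x+iy=re^{i\theta}$, the system is
$$H=\tfrac12|\dot z|^2+V=h,\qquad V=\tfrac12r^2-\tfrac1n\operatorname{Re}z^n,\qquad \ddot z=-z+\bar z^{\,n-1}.\tag{1}$$
Up to a rotation, this is the family given by the generating functions of [4]. (The polynomial printed there for $n=6$ differs from its generating function in some signs; we follow the latter.) The saddles are the $n$-th roots of unity, with energy $h_{esc}=\frac12-\frac1n$. **Throughout, $n\ge5$ and $h>h_{esc}$.** Topological notions refer to the energy surface, a three-dimensional manifold without equilibria.

The ray $\theta=2\pi j/n$ is the *axis* of channel $j\in\mathbb Z_n$. The rays halfway between the axes are the *ridges*. They bound the open wedges $\Omega_j=\{|\theta-2\pi j/n|<\pi/n\}$.

The system is reversible. It is also symmetric under reflection in each of the $n$ *symmetry lines* that carry these rays, so an orbit either lies in such a line or crosses it transversally. An orbit arriving along an axis leaves by the same channel if $n$ is odd, and by the opposite channel if $n$ is even.

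Put
$$P=h-V,\qquad M=r^2\dot\theta,\qquad R^2=\frac h{h_{esc}},\qquad c(r)=\frac{n(r^2-2h)}{2r^n},\qquad J=\cos n\theta-\frac{nM^2}{2r^{n+2}}.$$
Motion is allowed where $\cos n\theta\ge c(r)$. The function $c$ increases on $(0,R]$ to its maximum $c_*=R^{2-n}<1$, and is positive for $r\ge R$. Equation (1) gives
$$\dot M=-r^n\sin n\theta,\qquad \frac{d^2}{dt^2}(r^2-R^2)=(n-2)(r^2-R^2)+2(n+2)P,\tag{2}$$
$$\dot r^2=\frac2nr^n\big(J-c(r)\big),\qquad \dot J=\frac{n(n+2)M^2}{2r^{n+3}}\,\dot r.\tag{3}$$

The basin $B_j$ consists of the states whose orbits tend to infinity inside $\Omega_j$, possibly in finite time. An orbit *enters* by channel $i$ if its time reverse lies in $B_i$. If it also lies in $B_{i+m}$, it has *shift* $m$. The *Wada property* means $\partial B_0=\dots=\partial B_{n-1}$.

## 3 Analytical methods

### 3.1 Escape criteria and Lyapunov orbits

**Lemma 1.** *A state in $\Omega_j$ belongs to $B_j$ if $r\ge R$ and $\dot r\ge0$, or if $J\ge c_*$ and $\dot r>0$. The basins are open. An orbit in no basin is bounded in forward time, and its $\omega$-limit set lies in $r<R$.*

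*Proof.* We have $P\ge0$, with equality only at isolated times. So if $r\ge R$ and $\dot r\ge0$, then (2) forces $\dot r>0$ afterwards and $r\to\infty$. Since $\cos n\theta\ge c(r)>0$, the orbit stays in its wedge.

Hence $B_j$ is the set of states whose orbits reach the open set $\{z\in\Omega_j,\ r>R,\ \dot r>0\}$, and every unbounded orbit reaches one of these sets. Applying the criterion in both time directions shows that compact invariant sets lie in $r<R$.

If $J\ge c_*$ and $\dot r>0$, then by (3) both inequalities persist while $r<R$, and $\cos n\theta\ge J>0$. The orbit cannot tend to $r=R$ asymptotically, by the previous paragraph. So it reaches $r=R$ and escapes. ∎

**Lemma 2.** *Each $\Omega_j$ contains a hyperbolic periodic orbit $L_j$. It runs back and forth along an arc $\gamma_j$ that crosses the axis and ends on the zero velocity curve. Moreover:*

*(a) A forward bounded orbit that eventually stays in $\Omega_j$ lies in $W^s(L_j)$.*

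*(b) $W^u(L_j)$ meets $B_j$.*

*(c) Let $D$ be the set of states on $\gamma_0$ with velocity pointing to the side of the origin. Every orbit through $D$ enters by channel $0$ and later leaves $\Omega_0$. Every orbit that enters by channel $0$ and leaves $\Omega_0$ passes through $D$. The halves $D^\pm=D\cap\{\pm\theta>0\}$ are connected.*

The proof is in Appendix A.

### 3.2 The boundaries of the basins

Let $\ell_j$ be the line through the axis of channel $j$. Call $k$ a *partner* of $j$ if $\ell_k=\ell_j$, that is, if $k=j$, or if $n$ is even and $k=j+n/2$. Let $X_j$ be the closure of the union of $W^s(L_k)$ over the partners $k$ of $j$.

**Lemma 3.** *Let $p(s)$, $0\le s\le1$, be a path of states whose positions avoid the symmetry lines. Suppose that $p(s)\in B_j$ for $s<1$ and $p(1)\notin B_j$. Then $p(1)\in W^s(L_k)$ for a partner $k$ of $j$. Its forward orbit crosses each symmetry line other than $\ell_j$ at most as often as that of $p(0)$.*

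*Proof.* Fix a symmetry line $\ell\ne\ell_j$. An orbit in $B_j$ cannot meet $\ell$ after reaching $r>R$ with $\dot r>0$, and its earlier crossings are transversal. The number of crossings is thus finite and locally constant, hence constant for $s<1$. By transversality, $p(1)$ has no more crossings than this.

The basins are open and disjoint, so $p(1)$ is in none of them and its forward orbit is bounded. It eventually stays in one of the sectors cut out by the lines other than $\ell_j$.

It cannot stay in a sector between an axis and an adjacent ridge. By Lemma 2(a) it would then converge to a Lyapunov orbit, and so keep crossing that axis.

It cannot stay in a sector of opening $2\pi/n$ bisected by a ridge either. There, by (2), the torque points away from the ridge. The orbit would cross the ridge at most once, which brings us back to the previous case.

So it stays in $\Omega_k$ for a partner $k$ of $j$, and Lemma 2(a) applies. ∎

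**Lemma 4.** *(a) $\partial B_j\subset X_j$.*

*(b) If $W^u(L_k)$ meets $B_j$, then $W^s(L_k)\subset\partial B_j$. In particular, $W^s(L_j)\subset\partial B_j$.*

*Proof.* (a) Let $p\in\partial B_j$, and suppose first that its orbit does not lie in a symmetry line. Both sets are invariant, so we may assume that the position of $p$ is off these lines. In an arbitrarily small ball about $p$, join a point of $B_j$ to $p$ and stop at the first point outside $B_j$. Lemma 3 gives $p\in X_j$.

Orbits lying in a line that contains an axis escape, so they are on no basin boundary. There remain, for even $n$, the finitely many periodic orbits along ridges. Suppose $p$ lies on one of them, $\Gamma$. Reflection in the ridge fixes $p$ and maps $B_j$ to a different basin, so every small ball $U$ about $p$ meets both basins. Since $U\setminus\Gamma$ is connected, it contains a point of $\partial B_j$ of the kind already treated. Hence $p\in X_j$.

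(b) By the inclination lemma [12], the images of a small transversal to $W^s(L_k)$ accumulate on all of $W^u(L_k)$. They therefore meet the open invariant set $B_j$. Since $W^s(L_k)$ is disjoint from $B_j$, it lies in $\partial B_j$. The last statement follows from Lemma 2(b). ∎

### 3.3 Symmetric scattering orbits

Let $m=\lfloor(n-1)/2\rfloor$, and let $\ell$ be the symmetry line at angle $m\pi/n$. If an orbit enters by channel $0$ and crosses $\ell$ perpendicularly, its future is the mirror image of its past. It then has shift $m$.

To find such an orbit, choose $\phi\in[0,\pi/2]$ with $\cos\phi\ge c_*$. Launch a particle radially inwards from $r_0e^{-i\phi/n}$ with speed $a>0$, where
$$a^2=2h-r_0^2+\tfrac2nq\cos\phi,\qquad q=r_0^n.$$
Here $J=\cos\phi$, so by Lemma 1 the orbit enters by channel $0$. In the rotated variable $Z=ze^{i\phi/n}$,
$$\ddot Z=-Z+e^{i\phi}\bar Z^{n-1},\qquad Z(0)=r_0,\qquad\dot Z(0)=-a.\tag{4}$$
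The line $\ell$ now has angle $\pi/2-\epsilon$, where
$$\epsilon=\frac{\pi/2-\phi}n\quad(n\text{ odd}),\qquad\epsilon=\frac{\pi-\phi}n\quad(n\text{ even}).$$
Write $e^{i\epsilon}Z=\xi+i\eta$, so that $\ell=\{\xi=0\}$. Let $S$ be the value of $\dot\xi\dot\eta$ at the first crossing of $\ell$. The crossing is transversal, so $S$ depends continuously on the data. It vanishes exactly when the crossing is perpendicular.

The next two estimates are proved in Appendix B.

**Lemma 5.** *Let $0\le\epsilon\le0.06$. Put $b^2=a^2-2q/n$; if $r_0\le1$, one may take $b=a$ instead. If $q\le nb^2/5$, then the orbit (4) crosses $\ell$ and*
$$\Big|S-h\sin2\epsilon+\frac qn\sin\phi\cos2\epsilon\Big|\le0.21\,\frac qn.$$

**Lemma 6.** *Let $n\ge6$ be even and $\epsilon=\pi/2n$. Consider $\ddot Z=i\bar Z^{n-1}$ with $Z(0)=1$, $\dot Z(0)=-a$ and $\mu=1/(na^2)\le0.3$. Write $\dot Z=-ve^{-i\beta}$, with $\beta(0)=0$. Then the orbit crosses $\ell$, and at the first crossing $|\beta-\mu|\le0.4\mu^2$.*

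## 4 Results

### 4.1 A criterion valid at every energy

**Theorem 1.** *Let $n\ge5$ and $h>h_{esc}$. The following are equivalent:*

1. *the basins have the Wada property;*
2. *every element of $\mathbb Z_n$ is the shift of some orbit;*
3. *the shifts generate $\mathbb Z_n$.*

*In that case the common boundary is the closure of $\bigcup_jW^s(L_j)$.*

*Proof.* (1)⇒(2). By Lemma 2(b) and reversibility, some point of $W^s(L_0)$ enters by channel $0$, and so do all nearby points. This point lies in $\partial B_0=\partial B_m$ for every $m$, so some nearby orbit has shift $m$.

(2)⇒(3) is trivial.

(3)⇒(1). Let $m\ne0,n/2$ be a shift. At least one exists, since $0$ and $n/2$ do not generate $\mathbb Z_n$. By rotation and Lemma 2(c), one of the halves $D^\pm$ contains a point $p\in B_m$. The same half contains a point $p'$ close to the orbit that arrives along the axis. Thus $p'\in B_0$ for odd $n$, and $p'\in B_{n/2}$ for even $n$. Join $p$ to $p'$ within this half. The positions along this path avoid the symmetry lines.

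We first show that $\partial B_j=X_j$ for all $j$. For odd $n$ this is Lemma 4.

For even $n$, the orbit of $p'$ crosses each symmetry line other than $\ell_0$ exactly once. Follow the path from $p'$ to its first point outside $B_{n/2}$. By Lemma 3, this point lies in $W^s(L_0)$ or $W^s(L_{n/2})$, and its orbit crosses each of those lines at most once. In the first case the orbit starts and ends in $\Omega_0$, so its crossing numbers are even, hence zero. It would never leave $\Omega_0$, contrary to Lemma 2(c).

So $D$ meets $W^s(L_{n/2})$. Reversing time, $W^u(L_{n/2})$ meets $B_0$. Lemma 4 now gives $\partial B_0=X_0$, and by rotation $\partial B_j=X_j$. In particular, $\partial B_j=\partial B_{j+n/2}$.

Next, for either parity, follow the path from $p$ to its first point outside $B_m$. By Lemma 3, $D$ meets $W^s(L_k)$ for a partner $k$ of $m$. Time reversal and Lemma 4(b) give $W^s(L_k)\subset\partial B_0$. For even $n$, rotation by $\pi$ gives the same inclusion for the other partner. Hence $\partial B_m=X_m\subset\partial B_0$. Rotating repeatedly,
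$$\partial B_0\supset\partial B_m\supset\partial B_{2m}\supset\dots\supset\partial B_{nm}=\partial B_0.$$
So $\partial B_j=\partial B_{j+m}$ for every $j$ and every shift $m$. Since the shifts generate $\mathbb Z_n$, all the boundaries coincide and equal every $X_j$. ∎

### 4.2 Case I: An odd number of channels

**Theorem 2A.** *For every odd $n\ge5$ and every $h\ge\frac12+\frac1n$, the basins have the Wada property.*

*Proof.* The shift $m=(n-1)/2$ generates $\mathbb Z_n$, so it suffices to find a launch with $S=0$.

Both $c_*=(h_{esc}/h)^{(n-2)/2}$ and $hc_*$ decrease with $h$. Therefore
$$c_*\le\Big(\frac{n-2}{n+2}\Big)^{(n-2)/2}\le\Big(\frac37\Big)^{3/2}<0.281,\qquad hc_*<0.197.$$
Take $\cos\phi=c_*$. Then $\epsilon=(\arcsin c_*)/n<0.057$, and
$$\sin2\epsilon\le2.03\,c_*/n,\qquad\sin\phi\cos2\epsilon>0.95.$$

Let $0<q\le q_1=2.8\,hc_*$, so that $q<0.56$ and $r_0<1$. Since $n(1-q^{2/n})$ increases with $n$,
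$$na^2\ge2+n(1-q^{2/n})\ge2+5\,(1-0.56^{2/5})>3.$$
Thus Lemma 5 applies with $b=a$ on the whole interval. It gives $S>0$ for small $q$. At $q=q_1$ it gives
$$S\le\frac{hc_*}n\,(2.03-2.8\times0.74)<0.$$
So $S=0$ for some intermediate $q$. ∎

### 4.3 Case II: An even number of channels

**Theorem 2B.** *There is a constant $C$ such that, for every even $n\ge6$ and every $h\ge\frac12+\frac Cn$, the basins have the Wada property. For all sufficiently large even $n$, the condition $h\ge\frac12+\frac{14}n$ suffices.*

*Proof.* The orbit along the axis has shift $n/2$. Together with $m=n/2-1$ this generates $\mathbb Z_n$, so again we need only a perpendicular crossing.

*Large $n$.* Let $h\ge\frac12+\frac{14}n$. Then $c_*<\frac12$, and we take $\phi=\pi/3$, so $\epsilon=2\pi/3n$. For $0<q\le8h$,
$$\frac{b^2}h\ge2-\frac{(8h)^{2/n}}h-\frac8n\ge\frac{48-4\ln4}n+O(n^{-2}).$$
Here we used that the middle expression increases with $h$, and expanded it at $h=\frac12+\frac{14}n$. For large $n$ the bound exceeds $40/n$, so Lemma 5 applies. It gives $S>0$ for small $q$. At $q=8h$ it gives
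$$S\le\frac hn\Big[\frac{4\pi}3-8\Big(\frac{\sqrt3}2\cos2\epsilon-0.21\Big)\Big]<0.$$

*Fixed $n$ and large $h$.* Take $\cos\phi=c_*$ and $q=2nh\mu$, with $1/n\le\mu\le0.3$. Measure $Z$ in units of $r_0$ and time in units of $r_0^{1-n/2}$. The linear term in (4) then has coefficient $r_0^{2-n}$. As $h\to\infty$, this coefficient tends to $0$, $\phi\to\pi/2$, $\epsilon\to\pi/2n$, and the squared initial speed tends to $1/(n\mu)$. The convergence is uniform in $\mu$, and the limit is the problem of Lemma 6.

A crossing is perpendicular when $\beta=\epsilon$. In the limit problem,
$$\beta\le\frac1n+\frac{0.4}{n^2}<\frac\pi{2n}\quad\text{at }\mu=\frac1n,\qquad\beta\ge0.264>\frac\pi{12}\ge\frac\pi{2n}\quad\text{at }\mu=0.3.$$
The transversal crossings and these strict inequalities persist for all $h$ above some $h_n$. So a perpendicular crossing exists for $h\ge h_n$.

Finally, choose $C\ge14$ with $C\ge nh_n$ for the finitely many $n$ not covered by the first part. ∎

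### 4.4 Case III: Non-escaping orbits when there are many channels

A circulating particle feels the perturbation as a rapidly oscillating force whose average effect is repulsive. This is the ponderomotive mechanism of Kapitza [13], also used in multipole ion traps [14]. Here it operates at every high energy.

**Theorem 3.** *There is $n_0$ such that, for all $n\ge n_0$ and all $h\ge2$, the energy surface contains an invariant solid torus of bounded orbits. In particular, the non-escaping orbits have positive measure.*

*Proof.* Let $\delta=n^{-1/2}$, and define $r_1$ by $r_1^n=\sqrt n\,(2h-r_1^2)$. For large $n$ and all $h\ge2$,
$$r_1^2/h\le\tfrac12(4\sqrt n)^{2/n}\le\tfrac23.$$
Hence $\sigma=1-r_1^2/(2h-r_1^2)$ lies in $[\frac12,1]$. Put
$$r=r_1e^{u/n},\qquad\psi=n\theta,\qquad M_1=r_1\sqrt{2h-r_1^2},\qquad r\dot r=M_1\delta Y.$$
Where $M>0$, we use $\psi$ as time. The motion in $(u,Y)$ then has the Hamiltonian $-\delta^{-1}\sqrt{E-\delta^2Y^2}$, where
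$$E=\frac{2r^2P}{M_1^2}=1+2\delta e^u\cos\psi+2\sigma\delta^2u+O(\delta^3).$$
All remainders are uniform in $h\ge2$, with any fixed number of derivatives, on compact sets of $(u,Y)$. Up to a constant, the Hamiltonian is
$$-e^u\cos\psi+\delta\Big(\tfrac12Y^2-\sigma u+\tfrac12e^{2u}\cos^2\psi\Big)+O(\delta^2).$$
The canonical substitution $Y=\Pi+e^u\sin\psi$ turns it into
$$\delta\big(\bar H+\Pi e^u\sin\psi\big)+O(\delta^2),\qquad\bar H=\tfrac12\Pi^2+\tfrac12e^{2u}-\sigma u.$$
So the period map differs by $O(\delta^2)$ from the time-$2\pi\delta$ map of $\bar H$.

A translation of $u$ and a scaling of $\Pi$ and of time reduce $\bar H$ to the case $\sigma=1$. Its level curves are closed. Their period is not constant, because the potential grows only linearly as $u\to-\infty$. On a suitable fixed annulus of action-angle variables, the period map is therefore
$$(\vartheta,I)\mapsto\big(\vartheta+\delta'\varpi(I)+\delta'f_1,\ I+\delta'f_2\big),$$
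with $\delta'=2\pi\delta\sqrt\sigma$, $\varpi'\ne0$ and $f_1,f_2=O(\delta)$. The map preserves area on a disc containing the annulus, so every curve around the annulus meets its image.

Moser's small twist theorem [15] states that such a map has a closed invariant curve around the annulus if $f_1,f_2$ are small enough in a fixed $C^k$ norm. The required smallness is independent of $\delta'\in(0,1]$. The theorem thus applies for large $n$, uniformly in $h$. The disc bounded by the curve is invariant, and its orbits fill the required solid torus. ∎

### 4.5 An overview analysis

The Wada property passes to any surface transverse to the flow, such as the $(x,\dot x)$ plane of [4], because the basins are locally products along the flow. The magnified plots offered there as evidence are at $(n,h)=(5,0.70)$, $(6,1.10)$, $(7,1.20)$ and $(8,1.50)$. Theorem 2A covers the first and the third. We have not computed $C$, so the other two are not certified.

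Below our thresholds, Theorem 1 reduces the question to finite pieces of orbits. Table 1 of [4] reports orbits of shift $3$ at $(n,h)=(5,0.35)$, shift $2$ at $(6,0.40)$, and shift $4$ at $(7,0.44)$. A validated integration of any one of them would prove the Wada property at its energy. We have not performed such an integration.

## 5 Conclusions and discussion

The results can be summarized as follows.

1. For every $n\ge5$ and every $h>h_{esc}$, the Wada property is equivalent to a condition on the channel shifts. For prime $n$, it holds exactly when some orbit leaves by a channel other than the one it entered by.
2. All $n$ basins share one boundary for odd $n$ when $h\ge\frac12+\frac1n$, and for even $n$ when $h\ge\frac12+\frac Cn$. The energies left undecided form a window of width $O(1/n)$ above $h_{esc}$.
3. In these ranges the boundary is not a smooth surface near any of its points, since such a surface borders at most two basins locally. The decline of fractality measured in [4] therefore never ends in a smooth boundary. We do not estimate its dimension.
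4. For large $n$, Wada basins coexist with a region of non-escaping motion at every $h\ge2$. The disappearance of islands at high energy reported in [4] thus does not extend to all $n$. Our $n_0$ is not explicit, and Theorem 3 makes no claim about $n\le8$.

We do not assert the Wada property inside the remaining window. Invariant tori can surround saddle-centre loops [16], and they might block the necessary shifts just above $h_{esc}$.

## Appendix A: Proof of Lemma 2

By symmetry, take $j=0$.

**Step 1: Existence.** The part of the zero velocity curve with $0<\theta<\pi/n$ and $r\le R$ is parametrized by its radius $\varrho\in(r_a,R]$, where $c(r_a)=-1$. Release a particle from rest there. By (2), $M<0$ and $\theta$ decreases until the axis is reached.

Write $\dot z=v(\sin\chi,-\cos\chi)$. Since $M=-rv\cos(\theta-\chi)$ and $\dot M(0)<0$, we may take $|\theta-\chi|<\pi/2$, including at $t=0$. The angle $\chi$ is continuous in $(t,\varrho)$, because $\dot z/t$ is smooth and nonzero. Put
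$$K=\operatorname{Im}(\bar{\dot z}\ddot z)=v^2\dot\chi,\qquad\nu=(n-2)\theta+2\chi.$$
Differentiating (1) gives
$$\dot K=(n-1)r^{n-2}v^2\sin\nu,\qquad\dot\nu=(n-2)\dot\theta+2K/v^2.\tag{A1}$$

Let $\mathcal A$ be the open set of $\varrho$ for which the orbit reaches the axis with $\chi<0$ all the way. It contains all $\varrho$ near $r_a$, since the orbit released at $r_a$ runs along the ridge and through the origin. It does not contain $R$, where $\ddot r(0)=0$ and so $\chi(0)=\theta>0$.

Take the least $\varrho\notin\mathcal A$. By continuity, $\chi\le0$ while $\theta>0$. Then $\dot x\le0$ and $\dot y\le0$, so the orbit is bounded. Since $|M|$ increases, it reaches the axis at a finite time $T$. On $[0,T]$ we have $|\nu|<\pi$, and $\chi$ vanishes somewhere because $\varrho\notin\mathcal A$.

At a zero of $\chi$ before $T$ we would have $K=0$ and $0<\nu<\pi$. By (A1), $\chi$ would then become positive. Hence $\chi(T)=0$, and the orbit meets the axis perpendicularly. By symmetry it is periodic; this is $L_0$. It lies in $r<R$ by Lemma 1. Its arc $\gamma_0$ is a graph $r=\rho(\theta)$ over $|\theta|\le\theta_L$. The graph is analytic across its ends, because $z$ is analytic in $t^2$ at the release point.

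**Step 2: Convexity.** Suppose $K\le0$ and $\nu\le0$ at some time in $[0,T)$. By (A1), both inequalities persist and $\nu$ decreases strictly. This includes the case $t=0$, $\nu(0)=0$, where $K/v^2=O(t^3)$ while $\dot\theta$ is negative of order $t$. This contradicts $\nu(T)=0$.

Since $K(0)=0$, it follows that $\nu(0)>0$, so $K>0$ for small $t>0$. A first zero of $K$ in $(0,T)$ would require $\nu\le0$, so there is none. Thus $\gamma_0$ has curvature $\kappa\ge0$ towards its normal $N=e^{i\chi}$, which points away from the origin. Writing $P_N=N\cdot\nabla P$, Newton's equation gives
$$P_N=2\kappa P\quad\text{on }\gamma_0.\tag{A2}$$

**Step 3: Dilated copies of the arc.** Let $r_L$ and $\chi_L\le0$ be the values of $r$ and $\chi$ at the upper end of $\gamma_0$. For $\theta_L\le\theta\le\pi/n$ put
$$\psi_1=(n-1)\theta+\chi_L,\qquad\psi_2=\theta-\chi_L.$$
Then $\psi_1-\psi_2\ge\nu(0)>0$ and $\psi_1+\psi_2\le\pi$. Hence $0<\psi_2<\psi_1<\pi$ and $\psi_2<\pi/2$. So the tangent lines at the ends of $\gamma_0$ extend it to a $C^1$ graph $r=\rho(\theta)$ over the closed wedge, with $\kappa=0$ on the added parts.

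Regard $\chi$, $N$ and $\kappa$ as functions of $\theta$. Define
$$\lambda=r/\rho(\theta),\qquad w=N\cdot\dot z,\qquad\tilde w=(iN)\cdot\dot z.$$
We have
$$\frac{dN}{d\theta}=-\frac{i\kappa\rho N}{\cos(\theta-\chi)},\qquad r\dot\theta=\tilde w\cos(\theta-\chi)-w\sin(\theta-\chi),\qquad w^2+\tilde w^2=2P.$$
These give, for almost all $t$,
$$\dot\lambda=\alpha_1w,\qquad\dot w=\frac G\lambda+\alpha_2w,\qquad G=\lambda P_N-2\kappa P,\tag{A3}$$
where $\alpha_1=1/(\rho\cos(\theta-\chi))>0$ and $\alpha_2=(\kappa/\lambda)\big(w+\tilde w\tan(\theta-\chi)\big)$.

Let $\mathcal W$ be the set of allowed positions in $\Omega_0$ with $r\le R$. We claim that **$G$ has the sign of $\lambda-1$ on $\mathcal W$.**

For $|\theta|\le\theta_L$, write $z=\lambda z_1$ with $z_1\in\gamma_0$. With $f=\frac1n\operatorname{Re}z^n$,
$$G=-2\kappa h+\lambda^2\big(\kappa|z_1|^2-z_1\cdot N\big)+\lambda^n\,(f_N-2\kappa f)(z_1).$$
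Consequently
$$\lambda\,\partial_\lambda G-nG=(n-2)\big[\kappa(R^2-r^2)+\lambda^2z_1\cdot N\big]>0\qquad(r\le R).$$
So $G/\lambda^n$ increases strictly, and it vanishes at $\lambda=1$ by (A2). This proves the claim there. It also shows that $\partial_\lambda G>0$ on $\gamma_0$.

For $\theta_L<\theta\le\pi/n$, an allowed position with $r\le R$ satisfies $c(r)\le\cos n\theta<c(r_L)$. Thus $r<r_L<\rho(\theta)$, and $\lambda<1$. Here
$$G=\lambda r\cos\psi_2\Big(r^{n-2}\frac{\cos\psi_1}{\cos\psi_2}-1\Big).$$
The bracket vanishes at $(r_L,\theta_L)$. Moreover,
$$\frac d{d\theta}\frac{\cos\psi_1}{\cos\psi_2}=-\frac{(n-2)\sin\psi_1\cos\psi_2+\sin(\psi_1-\psi_2)}{\cos^2\psi_2}<0.$$
So $G<0$, which completes the proof of the claim. We have also seen that $\lambda<1$ on the allowed parts of the ridges, and $\lambda>1$ at the allowed points with $r=R$.

**Step 4: Consequences.** The states over $\mathcal W$ with $\lambda=1$ and $w=0$ form exactly $L_0$. Let $U^\pm$ consist of the other states over $\mathcal W$ with $\pm(\lambda-1)\ge0$ and $\pm w\ge0$. By (A3) and the claim, an orbit cannot leave $U^\pm$ while it stays over $\mathcal W$, and $|\lambda-1|$ increases strictly there. Outside $U^+\cup U^-\cup L_0$ we have $(\lambda-1)\dot\lambda<0$. Hence $\lambda$ is eventually monotone along any orbit that stays over $\mathcal W$.

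For (a), note that the $\omega$-limit set lies in $r<R$ and in the closed wedge. It avoids the ridges and the origin, since any orbit through such a point leaves the closed wedge in some time direction. The function $\lambda$ is constant on this set, so $w=0$ and $G=0$ there. The set is therefore $L_0$.

It follows that an orbit in $U^\pm$ must leave $\mathcal W$. From $U^+$ it can do so only through $r=R$, so $U^+\subset B_0$. From $U^-$ it can do so only by leaving $\Omega_0$.

Now $D=\{\lambda=1,\ w<0\}$ lies in $U^-$, and its time reverse lies in $U^+$. Conversely, an orbit that passes from $r=R$ to the boundary of the wedge must cross $\lambda=1$ with $w<0$. Each half $D^\pm$ is the product of an open arc and an open interval of directions. This proves (c).

For hyperbolicity, replace the tangent lines near $L_0$ by the analytic continuation of $\gamma_0$. Then (A2) and (A3) still hold. The functions $\lambda-1$ and $w$ are coordinates transverse to $L_0$ in the energy surface. This includes the turning points, where $\delta z$ is parallel to $N$ and $\delta\dot z$ is arbitrary. The linearized equations are
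$$\delta\dot\lambda=\alpha_1\,\delta w,\qquad\delta\dot w=(\partial_\lambda G)\,\delta\lambda+\alpha_2\,\delta w.$$
Both off-diagonal coefficients are positive, so the monodromy matrix has positive entries. Its determinant is $1$, so its trace exceeds $2$, and $L_0$ is hyperbolic. The expanding eigenvector has positive components, so one branch of $W^u(L_0)$ enters $U^+$. This proves (b). ∎

## Appendix B: Deflection estimates

**Proof of Lemma 5.** Let $\Phi=e^{i\phi}\bar Z^{n-1}$ and $I(t)=\int_0^tr^{n-1}ds$. Then $Z=Z_0+\zeta$, where
$$Z_0=r_0\cos t-a\sin t,\qquad\zeta=\int_0^t\sin(t-s)\,\Phi\,ds.$$
For $t\le\pi/2$ we have $|\zeta|\le I\sin t$ and $|\operatorname{Im}\dot Z|\le I$.

Up to the first zero $t_0$ of $Z_0$, comparison of Volterra equations gives $r\le u$. Here $\ddot u=-u+u^{n-1}$, $u(0)=r_0$ and $\dot u(0)=-a$. For $0\le u\le r_0$,
$$\dot u^2=a^2+r_0^2-u^2-\tfrac2n(q-u^n)\ge b^2.$$
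Therefore $I(t_0)\le q/(nb)\le0.2a$.

Now let $t_0\le t\le\pi/2$, and suppose that $\xi\ge0$ and $I\le1.02\,q/(nb)$. The angle between $Z$ and the negative real axis is at least $\pi/2-\epsilon$. Hence both $r$ and $|Z_0|$ are at most $|\zeta|/\cos\epsilon\le0.21a\sin t$. This yields
$$\tan t\le\frac{r_0}{0.79a},\qquad r\le0.27r_0,\qquad t-t_0\le\frac{0.27r_0}a.$$
The additional contribution to $I$ is at most $0.27^nq/a<0.01\,q/(nb)$, so the assumed bound on $I$ is never attained. Thus the orbit crosses $\ell$ at a time $t_c<\pi/2$, with $I(t_c)\le1.01\,q/(nb)$. Whether $t_c$ precedes $t_0$ or not, $r(t_c)\le|\zeta|/\cos\epsilon\le0.27r_0$.

Put $A=Z^2+\dot Z^2$ and $F=e^{i\phi}\bar Z^n/n$. Then
$$\dot A=2\dot F+4i\Phi\operatorname{Im}\dot Z,\qquad A(0)=2h+2\operatorname{Re}F(0).$$
On $\ell$, the number $F$ is real and $S=\frac12\operatorname{Im}(e^{2i\epsilon}A)$. Hence
$$S=\big(h+F(t_c)\big)\sin2\epsilon-\frac qn\sin\phi\cos2\epsilon+2\int_0^{t_c}\operatorname{Re}(e^{2i\epsilon}\Phi)\operatorname{Im}\dot Z\,dt.$$
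The last term has modulus at most $I(t_c)^2\le0.205\,q/n$. Also $|F(t_c)|\le0.27^nq/n<0.002\,q/n$. ∎

**Proof of Lemma 6.** Use the arc length $s$, and write $Z=x+iy$ and $r=|Z|$. Put $f=\frac1n\operatorname{Im}Z^n$ and $g=\frac1n\operatorname{Re}Z^n$. The identity $\ddot Z\bar{\dot Z}=\frac d{dt}(f+ig)$ gives $v^2=a^2+2f$ and $v^2\beta'=-g'$. Therefore
$$\beta=\mu\,(1-\operatorname{Re}Z^n)+\mathcal E,\qquad\mathcal E=\int_0^s\frac{2fg'}{a^2v^2}\,ds.\tag{B1}$$

Assume that $-0.1\le\beta\le0.4$ up to the current point and that $\ell$ has not been crossed. Since $0<\epsilon\le\pi/12$, we have $\xi'=-\cos(\epsilon-\beta)\le-0.92$. Hence $s\le1.1$. Also
$$|y|\le0.39s,\qquad r^2\le1-1.84s+s^2.$$
This quadratic is at most $e^{-1.8s}$ on $[0,1]$: its product with $e^{1.8s}$ first decreases, then increases, and is at most $1$ at both ends. On $[1,1.1]$ it is at most $0.19$. For $n\ge6$ we obtain
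$$nr^{n-1}|y|\le\frac{0.39\times1.2}{0.9e}<0.192,$$
$$n^2\!\int s\,r^{2n-2}ds\le\frac{1.2^2}{1.8^2}+0.001<0.446.$$

Since $|f|\le r^{n-1}|y|$, we have $v^2=a^2(1+2\mu nf)\ge0.88a^2$. Since $|g'|\le r^{n-1}$,
$$|\mathcal E|\le\frac{2\times0.39\times0.446}{0.88}\,\mu^2<0.4\mu^2\le0.036.$$
Because $n$ is even,
$$1\ge\operatorname{Re}Z^n\ge x^n-nr^{n-1}|y|\ge-0.192.$$
So (B1) gives $-0.036\le\beta\le0.394$. The assumed bounds on $\beta$ are never attained, and they hold until the orbit crosses $\ell$. On $\ell$ we have $\operatorname{Re}Z^n=0$, so $\beta=\mu+\mathcal E$. ∎

## References

1. Kennedy, J., Yorke, J.A.: Basins of Wada. Physica D 51 (1991)
2. Poon, L., Campos, J., Ott, E., Grebogi, C.: Wada basin boundaries in chaotic scattering. Int. J. Bifurc. Chaos 6 (1996)
3. Aguirre, J., Vallejo, J.C., Sanjuán, M.A.F.: Wada basins and chaotic invariant sets in the Hénon–Heiles system. Phys. Rev. E 64, 066208 (2001)
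4. Zotos, E.E.: Escapes in Hamiltonian systems with multiple exit channels: Part II. Nonlinear Dyn. (2015), arXiv:1511.04908
5. Rossetto, P.H.B., de Andrade, V.C., Müller, D.: Robust Wada boundaries and entropy scaling in pp-wave spacetimes. arXiv:2601.09101
6. Nusse, H.E., Yorke, J.A.: Wada basin boundaries and basin cells. Physica D 90 (1996)
7. Wagemakers, A., Daza, A., Sanjuán, M.A.F.: How to detect Wada basins. arXiv:2005.05923
8. Rod, D.L.: Pathology of invariant sets in the monkey saddle. J. Differ. Equ. 14 (1973)
9. Churchill, R.C., Pecelli, G., Rod, D.L.: Isolated unstable periodic orbits. J. Differ. Equ. 17 (1975); Rod, D.L., Pecelli, G., Churchill, R.C.: Hyperbolic periodic orbits. J. Differ. Equ. 24 (1977)
10. Podolský, J., Veselý, K.: Chaotic motion in pp-wave spacetimes. Class. Quantum Grav. 15 (1998)
11. de Paulo, N.V., Kim, S., Salomão, P.A.S., Schneider, A.: Transverse foliations for two-degree-of-freedom mechanical systems. arXiv:2409.00445
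12. Palis, J., de Melo, W.: Geometric Theory of Dynamical Systems. Springer (1982)
13. Kapitza, P.L.: Dynamic stability of a pendulum with a vibrating point of suspension. Zh. Eksp. Teor. Fiz. 21 (1951)
14. Gerlich, D.: Inhomogeneous RF fields: a versatile tool for the study of processes with slow ions. Adv. Chem. Phys. 82 (1992)
15. Moser, J.: On invariant curves of area-preserving mappings of an annulus. Nachr. Akad. Wiss. Göttingen, Math.-Phys. Kl. II (1962)
16. Grotta Ragazzo, C.: On the stability of double homoclinic loops. Commun. Math. Phys. 184 (1997)
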